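\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hscale=0.72,vscale=0.78,centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OS}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
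\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}

\title[Minimal Higher Codimensional Alpha Invariants]{K-semistable Fano Manifolds with Minimal Higher Codimensional Alpha Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhu proved that the codimension $k$ alpha invariant of a K-semistable Fano manifold of dimension $n$ is at least $k/(n+1)$. He also proved that equality characterizes $\PP^n$, provided that $k$ divides $n$ and the invariant is realized by a complete intersection. We remove the second hypothesis, and we remove the first whenever $n+1\geq 4k^4\log(n+1)$. For each $k$, the characterization therefore holds in all but finitely many dimensions. We also classify the equality case for $k=n-1$ in every dimension.
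\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex. By a $\Q$-Fano variety we mean a projective klt variety with ample anticanonical class, and we call it a Fano manifold if it is smooth. The letter $n$ is reserved for its dimension.

Among K-semistable Fano manifolds, $\PP^n$ is the only one with the largest volume \cite{Fuj18} and the only one with the smallest alpha invariant \cite{FO18,Jia17}. Zhu introduced the following invariants to interpolate between these two facts.

\begin{definition}[\cite{Zhu20}]
Let $X$ be a $\Q$-Fano variety and $1\leq k\leq n$. Then
$$
\alpha^{(k)}(X):=\inf\ r\cdot\lct(X,I),
$$
where $r$ runs through the positive integers and $I$ through the ideals generated by $k$ sections of $-rK_X$ whose common zero locus has codimension $k$. We say that $\alpha^{(k)}(X)$ is \emph{realized} by a complete intersection if its ideal attains the infimum.
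\end{definition}

For K-semistable $X$, Zhu showed that $\alpha^{(k)}(X)\geq k/(n+1)$. If $X$ is smooth and equality holds, he proved that $X\cong\PP^n$ under two further hypotheses:
\begin{enumerate}
\item[(i)] $\alpha^{(k)}(X)$ is realized;
\item[(ii)] $k$ divides $n$.
\end{enumerate}
Hypothesis (i) was known to be unnecessary for $k=1$, by \cite{Bir21}, and for $k=n$. It is used to write $(-K_X)^k$ as $c$ times an integral cycle with $c\geq (n+1)^k$. Under (ii) one raises this relation to the power $n/k$ and applies the volume bound of \cite{Fuj18}. That argument has no room to spare, and it gives no conclusion when the division leaves a remainder.

Our first result shows that (i) is automatic, and that the bound on $c$ improves by a factor independent of $n$ unless $X\cong\PP^n$.

\begin{introtheorem}\label{thmA}
Let $X$ be a K-semistable Fano manifold of dimension $n$ with $\alpha^{(k)}(X)=k/(n+1)$. Then $\alpha^{(k)}(X)$ is realized by a complete intersection. If $Z$ is its support and $X\not\cong\PP^n$, then $(-K_X)^k$ is $\Q$-rationally equivalent to $cZ$ with
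$$
c\ \geq\ \left(1+\frac{1}{4k(k+1)}\right)(n+1)^k .
$$
\end{introtheorem}

The extra factor grows exponentially under self-intersection, while the loss caused by the remainder is polynomial in $n$. This gives the first part of our second result.

\begin{introtheorem}\label{thmB}
Let $X$ be a K-semistable Fano manifold of dimension $n$, and let $1\leq k\leq n$.
\begin{enumerate}
\item Write $n=qk+e$ with $0\leq e<k$, and assume that
\begin{equation}\label{range}
q\geq e\,(2k+1)^2\log(n+1).
\end{equation}
This holds if $k$ divides $n$, and it holds if $n+1\geq 4k^4\log(n+1)$. Then $\alpha^{(k)}(X)=k/(n+1)$ if and only if $X\cong\PP^n$.
\item Assume that $k=n-1$. Then $\alpha^{(k)}(X)=k/(n+1)$ if and only if $X$ is $\PP^n$ or the smooth quadric threefold.
\end{enumerate}
\end{introtheorem}

In particular, the equality case is determined for every $k$ when $n\leq 4$.

\begin{remark}
Some condition on $(n,k)$ is needed in part (1), since the quadric of dimension $2k-1$ also attains equality (Example \ref{quadric}). Moreover, the inequality $c\geq(n+1)^k$ alone does not characterize $\PP^n$, as was asked in \cite[\S2.5]{Zhu20}: on the quadric threefold, $(-K)^2$ is $18$ times a line. We do not know whether projective spaces and odd-dimensional quadrics are the only K-semistable examples for all $(n,k)$. The pairs not covered by Theorem \ref{thmB} are left open here.
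\end{remark}

We briefly describe the proof. In the equality case, the divisor computing $\alpha^{(k)}(X)$ degenerates $X$ to a K-semistable variety $X_0$ with a $\C^*$-action that has two fixed components. For $k=1$, such varieties are described by Liu and Zhuang \cite[Theorem 3.8]{LZ22}. Actions of this kind on manifolds were studied by Li and Tolman \cite{LT12}. Since $X$ is only K-semistable, $X_0$ and $Z$ may be singular, and the divisor need not come from a weighted blow-up.

As a substitute for weights we use the elementary divisors $w_1\leq\dots\leq w_k$ of a logarithmic Jacobian matrix. Lemma \ref{local} bounds the volume of the valuation from below by $1/(w_1\cdots w_k)$. This sharpens the inequality of de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM04} used in \cite{Zhu20}, and it gives the extra factor when the $w_i$ are far apart. When they are close, we show that the Euler vector field normal to $Z$ induces a global vector field on $X_0$. The vanishing of its Futaki invariant then forces $X\cong\PP^n$.

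\section{Preliminaries}

Throughout, $X$ is a Fano manifold, $L=-K_X$, and $R=\bigoplus_m R_m$ with $R_m=H^0(X,mL)$.

\subsection{Valuations}
For a real valuation $v$ on $X$ we write $A(v)$ for the log discrepancy and $\fa_p=\{f\in\OS_X\mid v(f)\geq p\}$ for the valuation ideals; see \cite{JM12}. Suppose that the center $Z$ of $v$ has codimension $k$, and let $\OS$ be the local ring at its generic point. Then
$$
\vol(v):=\lim_{p\to\infty}\frac{\operatorname{length}(\OS/\fa_p)}{p^k/k!}.
$$
The class of a function or section $g$ in the associated graded ring of $v$ is denoted by $\bar g$.

\subsection{K-stability}
If $A(v)<\infty$, put
$$
S(v):=\lim_{m\to\infty}\frac{1}{m\dim R_m}\max\sum_i v(g_i),
$$
where the maximum is over all bases $\{g_i\}$ of $R_m$. By \cite{Fuj19,Li17,BJ20}, $X$ is K-semistable if and only if $A(v)\geq S(v)$ for all such $v$.

\begin{theorem}\label{degen}
Let $X$ be K-semistable and let $v$ be a nontrivial valuation with $A(v)=S(v)$.
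\begin{enumerate}
\item \cite[Theorem 1.1]{LXZ22} The ring $\gr_vR$ is finitely generated.
\item \cite[Theorem 4.1]{BX19}, \cite[Lemma 3.1]{LWX21} If $v=\ord_E$, the Rees construction gives a special test configuration $\XX\to\Aff^1$, and its central fiber $X_0=\Proj\gr_vR$ is a K-semistable $\Q$-Fano variety.
\end{enumerate}
\end{theorem}

In (2), let $\sigma$ be the coordinate on $\Aff^1$. The divisor $X_0$ over $X\times\Aff^1$ corresponds to the Gauss extension of $v$ with $\sigma\mapsto1$, which has log discrepancy $A(v)+1$. Hence, if $\Omega$ generates $K_X$ on an affine open set meeting the center of $v$, then $\sigma^{-A(v)}\Omega$ generates $K_{\XX/\Aff^1}$ on the corresponding open set of $\XX$. We write $\bar\Omega$ for its restriction to $X_0$.

The Futaki invariant of any $\C^*$-action on a K-semistable $\Q$-Fano variety $X_0$ vanishes. Equivalently, for the natural linearization, the average weight on $H^0(X_0,-mK_{X_0})$ is $o(m)$.

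\subsection{Characterizations of projective spaces}

\begin{theorem}\label{volume}
Let $X$ be a K-semistable Fano manifold.
\begin{enumerate}
\item \cite{Fuj18} We have $L^n\leq(n+1)^n$.
\item \cite[Theorem 1.1]{LM25} If $L^n=2n^n$, then $X$ is a smooth quadric or $\PP^1\times\PP^{n-1}$.
\end{enumerate}
\end{theorem}

By \cite[Corollary 0.4]{CMSB02}, a Fano manifold is $\PP^n$ if every rational curve through a general point has $L$-degree at least $n+1$. We need the following variant, which follows from it by standard arguments.

\begin{lemma}\label{chains}
If $X\not\cong\PP^n$, then any two points of $X$ are joined by a chain of rational curves, each of $L$-degree at most $n$.
\end{lemma}

\begin{proof}
By \cite[IV.4.16]{Kol96}, there is a proper morphism $\psi\colon U\to V$ from a dense open subset of $X$ whose fibers are equivalence classes for such chains. Suppose $\dim V>0$, and let $F$ be a general fiber. By \cite[Theorem 2.1]{KMM92}, there is a rational curve $C\not\subset F$ with $L\cdot C\leq n+1$ that meets $F$, say at $y$. Since $F$ is an equivalence class, $L\cdot C=n+1$.

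Let $\mathcal H$ be a component of the space of rational curves through $y$ that contains $C$. It has dimension at least $n-1$. A reducible or non-reduced limit of curves in $\mathcal H$ has components of degree at most $n$, so it lies in $F$. By rigidity, the nearby members of $\mathcal H$ would lie in $F$, and then all members would. Thus there is no such limit, and $\mathcal H$ is proper.

By bend-and-break, the curves in $\mathcal H$ cover $X$, so $X$ has Picard number one \cite[II.4.21]{Kol96}. The closure of the preimage of a general divisor on $V$ is then ample and disjoint from $F$. So $F$ is a point, and no rational curve of degree at most $n$ passes through a general point of $X$. This gives $X\cong\PP^n$, a contradiction.
\end{proof}

\section{Higher Codimensional Alpha Invariants}\label{sec3}

In this section we show that the minimal value is always realized, and we describe the divisor that computes it. We begin with two elementary examples, for which we claim no novelty. They correspond to the two model actions in \cite{LT12}.

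\begin{example}\label{quadric}
Linear subspaces show that $\alpha^{(k)}(\PP^n)=k/(n+1)$; see \cite{Zhu20}. Next let $n=2k-1$ and $Q=\{x_0^2+\sum_{i=1}^kx_iy_i=0\}\subset\PP^{2k}$. Where $y_1\neq0$, the ideal $(x_1,\dots,x_k)$ equals $(x_0^2,x_2,\dots,x_k)$, which has log canonical threshold $k-\frac12=\frac n2$. Since $-K_Q=\OS_Q(n)$ and $Q$ is K-semistable, $\alpha^{(k)}(Q)=\frac12=\frac{k}{n+1}$.
\end{example}

The inequality in the next lemma is a form of Zhu's lower bound. What we need is its equality case.

\begin{lemma}\label{noether}
Let $s_1,\dots,s_{n+1}\in R_r$ have no common zero, so that $R'=\bigoplus_m R_{mr}$ is finite over $P=\C[s_1,\dots,s_{n+1}]$. Let $v$ be a valuation with $A(v)<\infty$, and let $u$ be the monomial valuation on $P$ with $u(s_i)=v(s_i)$. Then
$$
S(v)\geq\frac{v(s_1)+\dots+v(s_{n+1})}{r(n+1)}.
$$
If equality holds, then $v=u$ on homogeneous elements of $P$, and the minimal polynomial $T^d+a_1T^{d-1}+\dots+a_d\in P[T]$ of any homogeneous $g\in R'$ satisfies $u(a_i)\geq i\,v(g)$.
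\end{lemma}

\begin{proof}
Let $\chi$ be the minimum of the finitely many extensions of $u$ to $\Frac R'$. It defines a filtration on each $R_{mr}$, and $\chi(g^ja)=j\chi(g)+u(a)$ for $a\in P$. The Newton polygon gives $\chi(g)=\min_i u(a_i)/i\geq0$. Since $v(a_i)\geq u(a_i)$, we have $v(g)\geq\chi(g)$ for homogeneous $g$.

Choose homogeneous elements of $R'$ that form a basis of $\Frac R'$ over $\Frac P$. Their products with monomials in the $s_i$ give $(1-o(1))\dim R_{mr}$ independent elements of $R_{mr}$. A basis compatible with $\chi$ maximizes the sum of the values of $\chi$. So the average of $\chi$ over such a basis is at least $m\sum_iv(s_i)/(n+1)-o(m)$. This proves the inequality.

Suppose $v(g)>\chi(g)$ for some $g\in R_{m_0r}$, and put $j=\lfloor m/2m_0\rfloor$. The products of $g^j$ with the monomials of degree $m-jm_0$ have independent classes in $\gr_\chi R_{mr}$, so they are part of a compatible basis. They form a proportion of this basis that is bounded away from zero, and on each of them $v-\chi$ equals $j(v(g)-\chi(g))$. The inequality is then strict. Hence equality implies $v=\chi$ on homogeneous elements, which gives both assertions.
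\end{proof}

The proof of the following proposition adapts the generic limit method of Blum and Jonsson \cite{BJ20}. The additional point is to keep control of the codimension of the base locus.

\begin{proposition}\label{realized}
If $X$ is K-semistable and $\alpha^{(k)}(X)=k/(n+1)$, then $\alpha^{(k)}(X)$ is realized.
\end{proposition}

\begin{proof}
Put $\lambda=(n+1)/k$. Choose complete intersection ideals $I_i$, generated in degree $r_i$, and divisorial valuations $v_i$ with $A(v_i)=1$, such that $\lambda_i:=v_i(I_i)/r_i\to\lambda$.

Fix a very ample divisor $H$ and an integer $m_0>0$ such that $m_0L-nH$ is ample. Then $\OS_X((m+m_0)L)\otimes\mathcal J(I_i^{m/r_i})$ is globally generated for all $m\geq 0$ and all $i$ \cite[Proposition 9.4.26]{Laz04}. This multiplier ideal is trivial outside $V(I_i)$, and its $v_i$-value exceeds $m\lambda_i-1$.

Consider the following conditions on subspaces $F^p_m\subset R_m$, where $p\geq0$, $m\geq1$ and $F^0_m=R_m$:
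\begin{enumerate}
\item[(a)] $F^p_m\cdot F^{p'}_{m'}\subset F^{p+p'}_{m+m'}$;
\item[(b)] for $p\geq1$, the base ideal of $F^p_m$ has log canonical threshold at most $1/p$;
\item[(c)] for $1\leq p\leq(m-m_0)\lambda-2$, the base locus of $F^p_m$ has codimension at least $k$.
\end{enumerate}
There are countably many conditions, and each is constructible on a finite product of Grassmannians. Any finite number of them hold for $F^p_m=\{g\in R_m\mid v_i(g)\geq p\}$ when $i\gg0$. Over $\C$, a decreasing sequence of nonempty constructible sets has nonempty intersection. Using this and Chevalley's theorem, we can choose the $F^p_m$ one at a time so that all the conditions hold.

By (a) and (c), the base ideals of $F^p_m$ stabilize for $m\gg0$ to nonzero ideals $\fb_p$, which form a graded sequence. By (b), $\lct(\fb_\bullet)\leq1$. This threshold is computed by a valuation \cite[Theorem A]{JM12}. So there is $v$ with $A(v)=1$ and $v(\fb_p)\geq p$ for all $p$. By (c), for every $\lambda'<\lambda$ and $m\gg0$,
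\begin{equation}\label{bs}
\text{the base locus of }\{g\in R_m\mid v(g)\geq m\lambda'\}\text{ has codimension at least }k.
\end{equation}
Apply Lemma \ref{noether} to $k$ general such sections and $n+1-k$ general elements of $R_m$. We get $S(v)\geq k\lambda'/(n+1)$. Hence $S(v)=A(v)$, and $\gr_vR$ is finitely generated by Theorem \ref{degen}.

Choose finitely many homogeneous $f_j\in R$ whose classes generate $\gr_vR$. Every homogeneous $g$ is a linear combination of monomials in the $f_j$ of the same degree and of value at least $v(g)$. Choose $\lambda'<\lambda$ so that no ratio $v(f_j)/\deg f_j$ lies in $[\lambda',\lambda)$. The sections in \eqref{bs} then belong to the ideal generated by those $f_j$ with $v(f_j)\geq\lambda\deg f_j$. So the common zero locus of these $f_j$ has codimension at least $k$. Raise them to a common degree $r$ and take $k$ general linear combinations. These generate a complete intersection ideal $I$ with $v(I)\geq r\lambda$, so $r\lct(X,I)\leq k/(n+1)$.
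\end{proof}

\emph{For the rest of the paper, $X$ is K-semistable and $\alpha^{(k)}(X)=k/(n+1)$.} Let $I=(s_1,\dots,s_k)$, with $s_i\in R_r$, realize this value. Replacing the $s_i$ by powers, we may assume that $rL$ is very ample. Add general sections $s_{k+1},\dots,s_{n+1}\in R_r$. Let $E$ be a prime divisor over $X$ computing $\lct(X,I)$, and put
$$
v=\ord_E,\qquad A=A(v),\qquad t=\frac{v(I)}{r}=\frac{(n+1)A}{k}.
$$
Since $A\geq S(v)$, equality holds in Lemma \ref{noether}. Thus $S(v)=A$, while $v(s_i)=rt$ for $i\leq k$ and $v(s_i)=0$ for $i>k$. Let $Z$ be the center of $v$, and let $(\OS,\fm,\kappa)$ be the local ring of $X$ at its generic point.

The irreducibility of $V(I)$ and the formula in (2) below are essentially \cite[Proposition 5.1]{Zhu20}.

\begin{proposition}\label{structure}
The following hold.
\begin{enumerate}
\item The integral closure of $I^j$ is $\fa_{jrt}$ for every $j$. In particular, $Z$ is the support of $V(I)$, and $E$ is the only divisor computing $\lct(X,I)$.
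\item $L^k$ is $\Q$-rationally equivalent to $\theta(n+1)^kZ$, where $\theta:=(A/k)^k\vol(v)$.
\item $\gr_vR'$ is finite over the polynomial ring $\C[\bar s_1,\dots,\bar s_{n+1}]$.
\item If $A=k\,v(\fm)$, then $X\cong\PP^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $g\in R_{mr}$ has $v(g)\geq jrt$, then Lemma \ref{noether} gives $a_i\in(s_1,\dots,s_k)^{ij}$. So $g$ is integral over $I^j$. Such sections generate $\fa_{jrt}$ for $m\gg0$, and the other inclusion is clear. Thus $I$ determines $v$ up to scaling, which gives the uniqueness of $E$.

(2) By (1), the multiplicity of $I\OS$ is $(rt)^k\vol(v)$. Since $I$ is a complete intersection, $r^kL^k$ is rationally equivalent to this multiple of $Z$.

(3) The extension is integral by Lemma \ref{noether}, and it is finitely generated by Theorem \ref{degen}.

(4) Let $E_0$ be the exceptional divisor of the blow-up of $\fm$. The log discrepancy of $v$ with respect to this blow-up, with boundary $E_0$, is $A-k\,v(\fm)=0$. So $E=E_0$, $A=k$ and $t=n+1$. Hence $s_1,\dots,s_k$ have multiplicity at least $r(n+1)$ at every point of $Z$. A curve $C\not\subset Z$ is not contained in the zero locus of some $s_i$ with $i\leq k$. If it meets $Z$, it therefore has $L\cdot C\geq n+1$. No chain of curves of degree at most $n$ can then join $Z$ to its complement, and Lemma \ref{chains} applies.
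\end{proof}

Let $X_0$ be the degeneration given by $E$ in Theorem \ref{degen}. After replacing the $s_i$ by powers again, we may assume that $rK_{X_0}$ is Cartier. Put $\GG_p=\fa_p/\fa_{p+1}$ and $\GG=\bigoplus_{p\geq0}\GG_p$, and let
$$
W=\{\bar s_{k+1}=\dots=\bar s_{n+1}=0\}\subset X_0.
$$
The affine open sets $\{s_i\neq0\}$ with $i>k$ cover $Z$. Taking the associated graded rings of their coordinate rings gives
\begin{equation}\label{cone}
X_0\setminus W=\Spec_Z\GG .
\end{equation}
By Proposition \ref{structure}(3), $\dim W=k-1$, and the fibers of $X_0\setminus W\to Z$ have dimension at most $k$. Since $X_0$ is normal and $\OS_Z=\GG_0$, the variety $Z$ is normal.

\section{Proof of Theorem \ref{thmA}}

We first attach weights to $v$. Let $x_1,\dots,x_k$ generate $\fm$, and let $z_1,\dots,z_{n-k}\in\OS$ lift a transcendence basis of $\kappa$. Then $(x,z)$ are \'etale coordinates at the generic point of $Z$.

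Let $B$ be the valuation ring of $v$, with uniformizer $\tau$. Choose $y_1,\dots,y_{k-1}\in B$ so that $(y,z)$ lifts a transcendence basis of $\C(E)$. For a derivation $\delta$ of $\C(X)$, put
$$
v(\delta):=\min_{f\neq0}\bigl(v(\delta f)-v(f)\bigr).
$$
By the quotient rule, this minimum is attained by some $f\in\OS$. The derivations with $v(\delta)\geq0$ form a free $B$-module. In the coordinates $(\tau,y,z)$, it has the basis $\tau\partial_\tau$, $\partial_{y_i}$, $\tilde\partial_{z_j}$.

Let $\DD$ be the submodule killing all the $z_j$, with basis $\delta_1=\tau\partial_\tau$ and $\delta_{i+1}=\partial_{y_i}$. Define $w_1\leq\dots\leq w_k$ by requiring that the matrix $(\delta_jx_i)$ over $B$ have elementary divisors $\tau^{w_1},\dots,\tau^{w_k}$. Then
\begin{equation}\label{weights}
w_1=v(\fm),\qquad w_1+\dots+w_k=A.
\end{equation}
The first equality holds because $v(\delta_jx_i)\geq v(x_i)$, with equality for $j=1$. The second holds because $dx\wedge dz=\det(\delta_jx_i)\,\frac{d\tau}{\tau}\wedge dy\wedge dz$.

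The partial derivatives in the coordinates $(x,z)$ satisfy
\begin{equation}\label{orders}
v(\partial_{x_i})\geq-w_k,\qquad v(\partial_{z_j})\geq w_1-w_k.
\end{equation}
The first bound follows by inverting the matrix. The second follows from the identity $\partial_{z_j}=\tilde\partial_{z_j}-\sum_i(\tilde\partial_{z_j}x_i)\partial_{x_i}$.

The next lemma holds for every divisorial valuation on a smooth variety.

\begin{lemma}\label{local}
We have $\vol(v)\geq 1/(w_1\cdots w_k)$. Consequently
\begin{equation}\label{theta}
\theta\geq\frac{(w_1+w_k)^2}{4w_1w_k}.
\end{equation}
\end{lemma}

\begin{proof}
Identify $\kappa$ with the coefficient field of $\hat\OS$ that contains $\C(z)$. The map $\hat\OS=\kappa[[x]]\to\hat B$ makes $\hat B$ a $\kappa$-algebra, and every $\delta\in\DD$ extends to a $\kappa$-linear derivation of $\hat B$. Let $\xi_i\in\hat B$ be the image of $x_i$. We regard the $\fm$-primary ideals $\fa_j$ as ideals of $\kappa[x]$.

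In the polynomial ring $\hat B[x]=\hat B\otimes_\kappa\kappa[x]$, consider the ideal
$$
J_p=\sum_{j=0}^p\tau^{p-j}\hat B\otimes\fa_j .
$$
A basis of $\kappa[x]/\fa_p$ compatible with $v$ shows that
\begin{equation}\label{len}
\operatorname{length}_{\hat B}\bigl(\hat B[x]/J_p\bigr)=\sum_{j=1}^p\operatorname{length}(\OS/\fa_j)\sim\vol(v)\frac{p^{k+1}}{(k+1)!}.
\end{equation}
We estimate this length a second time, using the filtration by powers of the ideal $(x-\xi)$.

Let $g\in J_p\cap(x-\xi)^d$, and let $g_d$ be the form of degree $d$ in its Taylor expansion at $\xi$. For $\delta\in\DD$, consider the $\hat B$-linear map
$$
\hat B[x]\to\hat B,\qquad b\otimes f\mapsto b\,\delta^d\bigl(f(\xi)\bigr).
$$
It sends $J_p$ into $\tau^p\hat B$, because $v(\delta)\geq0$. By the Leibniz rule, it sends $g$ to $d!\,g_d(\delta\xi_1,\dots,\delta\xi_k)$.

After a fixed $B$-linear change of the variables $x-\xi$, the vectors $(\delta\xi_i)_i$ run through all $(\tau^{w_1}b_1,\dots,\tau^{w_k}b_k)$ with $b_i\in B$. The residue field of $B$ is infinite. So in the new variables, the coefficient in $g_d$ of the monomial with exponent $\beta$ is divisible by $\tau^{p-\langle w,\beta\rangle}$ whenever $p>\langle w,\beta\rangle$. Therefore
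$$
\operatorname{length}_{\hat B}\bigl(\hat B[x]/J_p\bigr)\geq\sum_{\beta\in\Z_{\geq0}^k}\max\{p-\langle w,\beta\rangle,0\}\sim\frac{1}{w_1\cdots w_k}\,\frac{p^{k+1}}{(k+1)!}.
$$
Comparison with \eqref{len} proves the first assertion.

Now replace $w_1$ and $w_k$ by their mean, and apply the inequality of arithmetic and geometric means. By \eqref{weights}, this gives $(A/k)^k\geq w_1\cdots w_k\,(w_1+w_k)^2/(4w_1w_k)$, and \eqref{theta} follows.
\end{proof}

When the weights are close to each other, K-semistability gives a bound in the other direction.

\begin{proposition}\label{euler}
If $k<n$ and $w_k<(1+\frac1k)w_1$, then $\theta\leq1$.
\end{proposition}

\begin{proof}
Let $\eta=\sum_ix_i\partial_{x_i}$ and $\gamma=-v(\eta)$. Since $\eta x_1=x_1$, we have $\gamma\geq0$. The field $\eta$ induces a nonzero derivation $\partial$ of degree $-\gamma$ on $G:=\gr_v\OS$, which is the generic stalk of $\GG$.

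Let $f\in\OS$ with $v(f)=p$, and let $j_0$ be its $\fm$-adic order. Then $j_0\leq p/w_1$. Some $x$-derivative of $f$ of order $j_0$ is a unit, so $j_0\geq p/w_k$ by \eqref{orders}. Since $(\eta-j)\fm^j\subset\fm^{j+1}$, we obtain
\begin{equation}\label{poly}
\prod_{j\in\Z,\ p/w_k\leq j\leq p/w_1}(\eta-j)\,f\ \in\ \fm^{\lfloor p/w_1\rfloor+1}\subset\fa_{p+1}.
\end{equation}

\emph{Step 1: $\gamma=0$.} Suppose $\gamma>0$. Then $\partial$ is locally nilpotent. For nonzero $h\in G$, let $\deg_\partial h$ be the largest $d$ with $\partial^dh\neq0$. If the product in \eqref{poly} has $N$ factors, its class in degree $p-N\gamma$ is $\partial^N\bar f$, and this class vanishes. Hence
\begin{equation}\label{upper}
\deg_\partial\bar f\leq p\left(\frac1{w_1}-\frac1{w_k}\right).
\end{equation}

We now find an element that violates this bound. Let $D'$ be the average of many general members of the linear system spanned by $s_1,\dots,s_k$, and let $D''$ be a general member of $|rL|$. Put
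$$
D=\frac{kD'+(n+1-k)D''}{r(n+1)}.
$$
Then $(X,D)$ is log canonical, $D\sim_\Q L$ and $v(D)=A$. Write $D=\frac1m\operatorname{div}(g)$ with $g\in R_m$. Locally $g=f\,\Omega^{-m}$, where $\Omega=dx\wedge dz$ and $v(f)=mA$.

Let $D_\XX\subset\XX$ be the closure of $D\times\C^*$. The rational pluricanonical form $f^{-1}(\Omega\wedge d\sigma/\sigma)^m$ has divisor $-m(D\times\Aff^1+X\times\{0\})$ on $X\times\Aff^1$, and divisor $-m(D_\XX+X_0)$ on $\XX$. So the two pairs are crepant birational, and $(\XX,D_\XX+X_0)$ is log canonical. By adjunction, $(X_0,D_0)$ is log canonical, where $-mD_0$ is the divisor of the pluricanonical form $\bar f^{-1}\bar\Omega^m$.

A local slice for $\partial$ gives a smooth dense open subset $V\times\Aff^1$ of $X_0$, on which $\bar\Omega$ generates the canonical bundle and $\bar f$ is a polynomial of degree $\deg_\partial\bar f$ in the coordinate of $\Aff^1$. Along the divisor $V\times\{\infty\}\subset V\times\PP^1$, the form $\bar f^{-1}\bar\Omega^m$ has order $\deg_\partial\bar f-2m$. The log discrepancy of this divisor with respect to $(X_0,D_0)$ is therefore $\frac1m\deg_\partial\bar f-1$, and it is nonnegative. With \eqref{upper} and $A\leq kw_k$, we get
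$$
1\leq\frac{\deg_\partial\bar f}{m}\leq A\left(\frac1{w_1}-\frac1{w_k}\right)\leq k\left(\frac{w_k}{w_1}-1\right)<1,
$$
a contradiction.

\emph{Step 2: $\partial$ generates a $\C^*$-action on $X_0$.} Near a smooth point of $Z$, choose \'etale coordinates $(x',z')$ with $Z=\{x'=0\}$, and let $\eta'=\sum_i x_i'\partial_{x_i'}$. At the generic point of $Z$,
$$
\eta'-\eta\in\sum_i\fm^2\partial_{x_i}+\sum_j\fm\,\partial_{z_j}.
$$
So $v(\eta'-\eta)\geq2w_1-w_k>0$ by \eqref{orders}. Thus $\eta'$ preserves the ideals $\fa_p$ and induces the same derivation $\partial$.

It follows that $\partial$ is regular on the part of \eqref{cone} lying over the smooth locus of $Z$. The complement of this part has codimension at least two, since $Z$ is normal and the fibers have dimension at most $k$. By normality, $\partial$ is a derivation of $\GG$. It has degree zero and is $\OS_Z$-linear.

Since $k<n$, the set $W$ also has codimension at least two. So $\partial$ acts as a derivation on
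$$
R^0:=\bigoplus_{r\mid m}H^0(X_0,-mK_{X_0})=\bigoplus_{r\mid m}\bigoplus_pH^0\bigl(Z,\GG_p\otimes\OS_X(mL)\bigr).
$$
By \eqref{poly}, $\partial$ is diagonalizable on $G_p$, with integer eigenvalues $j\in[p/w_k,p/w_1]$. Hence $G$ is graded by $(p,j)$ and $R^0$ is graded by $(m,p,j)$. The grading by $j$ defines the required action.

The Lie derivative of $\Omega$ along $\eta$ is $k\Omega$. Extend $\eta$ to $\XX$ by $\eta\sigma=0$ and restrict to $X_0$. This shows that the Lie derivative of $\bar\Omega$ along $\partial$ is $k\bar\Omega$. So an element of $R^0$ of degree $(m,p,j)$ has natural weight $j-mk$. Since $X_0$ is K-semistable,
\begin{equation}\label{futaki}
\text{the average of } j/m \text{ on } R^0_m \text{ tends to } k.
\end{equation}

\emph{Step 3: comparison of the local and global weights.} By Proposition \ref{structure}(3), all degrees in $R^0$ satisfy $0\leq p\leq mt$. Let $R^+$ be the subring where $p=mt$, and let $R^-$ be the subring where $p=0$. They are finite over $\C[\bar s_1,\dots,\bar s_k]$ and $\C[\bar s_{k+1},\dots,\bar s_{n+1}]$ respectively. Both are graded by $j$, and $j=0$ on $R^-$.

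The map $R^+\otimes R^-\to R^0$ is finite, and it is injective because both rings are domains of dimension $n+1$. Localizing at the nonzero homogeneous elements of $R^-$, we see that $G$ is a finite extension of $R^+\otimes\kappa$.

Let $\nu$ be the limiting distribution of $j/p$ on the graded pieces of $R^+$. It is a probability measure on $[1/w_k,1/w_1]$. A finite extension of multigraded domains contains a free multigraded submodule with torsion quotient, so it has the same asymptotic distribution of degrees. We apply this to the two extensions above.

On $R^+\otimes R^-$, the distribution of $j/p$ for fixed $(m,p)$ tends to $\nu$ as $p\to\infty$. The average of $p/m$ on $R^0_m$ tends to $S(v)=A$. So \eqref{futaki} says that
$$
A\int x\,d\nu(x)=k.
$$
On $G$, the rescaled counting measure in the variables $(p,j/p)$ converges to $\vol(v)\frac{p^{k-1}dp}{(k-1)!}\otimes\nu$. So the part of $G$ with $j\leq M$ has length asymptotic to
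$$
\frac{M^k}{k!}\vol(v)\int x^{-k}\,d\nu(x).
$$
On the other hand, the ideals $\fa_p\subset\kappa[[x]]$ are stable under $\eta$, so they are homogeneous. This length is therefore the number of monomials of degree at most $M$ in $k$ variables, which is asymptotic to $M^k/k!$. Jensen's inequality now gives
$$
1=\vol(v)\int x^{-k}\,d\nu\geq\vol(v)\left(\int x\,d\nu\right)^{-k}=\vol(v)\left(\frac Ak\right)^k=\theta. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The invariant is realized by Proposition \ref{realized}, and $c=\theta(n+1)^k$ by Proposition \ref{structure}(2). Assume $X\not\cong\PP^n$. By Proposition \ref{structure}(4) and \eqref{weights}, we have $w_k>w_1$. So $\theta>1$ by \eqref{theta}.

If $k=n$, this contradicts Theorem \ref{volume}(1). If $k<n$, Proposition \ref{euler} gives $w_k\geq(1+\frac1k)w_1$. Then \eqref{theta} gives
$$
\theta\geq\frac{(2k+1)^2}{4k(k+1)}=1+\frac1{4k(k+1)}. \qedhere
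$$
\end{proof}

\section{Proof of Theorem \ref{thmB}}

By Example \ref{quadric}, the varieties listed in Theorem \ref{thmB} attain equality. We prove the converse statements, keeping the notation of Section \ref{sec3}.

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
Suppose $X\not\cong\PP^n$. By Theorem \ref{thmA},
$$
\log\theta\geq-\log\left(1-\frac1{(2k+1)^2}\right)>\frac1{(2k+1)^2}.
$$
We have $L^n=\theta^q(n+1)^{qk}(L^e\cdot Z^q)$. The number $L^e\cdot Z^q$ is therefore positive, and it is an integer because $X$ is smooth. Theorem \ref{volume}(1) gives $\theta^q\leq(n+1)^e$. Hence $q<e(2k+1)^2\log(n+1)$, which contradicts \eqref{range}.

Condition \eqref{range} is clear if $e=0$. If $n+1\geq4k^4\log(n+1)$, then
$$
q\geq\frac{n+1}{k}-1\geq(4k^3-3k-1)\log(n+1)=(k-1)(2k+1)^2\log(n+1),
$$
so it holds in this case too.
\end{proof}

For part (2) we study the fibers of the map defined by $s_1,\dots,s_k$, which are surfaces when $k=n-1$.

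Let $\pi\colon Y\to X$ be the normalized blow-up of $I$. By Proposition \ref{structure}(1), we have $I\OS_Y=\OS_Y(-rtE)$. The pair $(Y,E)$ is the crepant pullback of $(X,I^{A/rt})$. It is plt, because $E$ is its only log canonical place.

The sections $s_1,\dots,s_k$ define a surjective morphism $\phi\colon Y\to\PP^{k-1}$ with $\phi^*\OS(1)\sim r(\pi^*L-tE)$. The map $(\pi,\phi)$ is finite. So $\pi^*L-xE$ is ample for $0<x<t$.

\begin{proposition}\label{surface}
Assume that $k=n-1\geq2$ and $X\not\cong\PP^n$. Then $k=2$, $A=3$ and $Z\cong\PP^1$.
\end{proposition}

\begin{proof}
Let $F$ be a connected component of a general fiber of $\phi$, and put $C=E|_F$. Then $(F,C)$ is a plt surface pair, and $F\setminus C$ is smooth. The divisor $tC\sim_\Q\pi^*L|_F$ is ample, and
$$
-(K_F+C)\sim_\Q(t-A)C,\qquad t-A=\frac{2A}{k}.
$$
Hence $C$ is connected and $C\cong\PP^1$. It dominates the normal curve $Z$, so $Z\cong\PP^1$.

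The singular points of $F$ are cyclic quotient points $\frac1{N_i}(1,a_i)$, with $0<a_i<N_i$ coprime, at which $C$ is the zero locus of the first coordinate \cite[Theorem 4.15]{KM98}. Let $a_i^*$ be an inverse of $a_i$ modulo $N_i$. Adjunction and the degree of the orbifold normal bundle of $C$ give
\begin{equation}\label{adj}
(t-A)\,C^2=2-\sum_i\left(1-\frac1{N_i}\right),\qquad C^2\equiv\sum_i\frac{a_i^*}{N_i}\pmod\Z .
\end{equation}

The toric divisor with weights $\frac1{N_i}(1,a_i)$ lies on the minimal resolution of $F$. It has log discrepancy $a_i/N_i$ with respect to $(F,C)$, and $C$ has order $1/N_i$ along it. Since $F$ is general, this divisor is a component of the restriction of a prime divisor on a log resolution of $(Y,E)$. The latter divisor has log discrepancy $(A+a_i)/N_i$ over $X$, and its center lies in $Z$. As $X$ is smooth,
\begin{equation}\label{integer}
\frac{A+a_i}{N_i}\ \text{ is an integer and is at least } k.
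\end{equation}
In particular $A>(k-1)N_i\geq kN_i/2$, so $t-A>N_i$ for every $i$.

By \eqref{adj}, there are at most three singular points. If there are three, their orders are $(2,2,N)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Since $C^2\geq1/\operatorname{lcm}(N_i)$, each case gives $t-A\leq2$. This contradicts $t-A>N_i$.

So there are at most two singular points. Denote their orders by $N_1\geq N_2$, with the value $1$ for a missing point. By \eqref{adj}, $d:=N_1N_2C^2$ is a positive integer and $d(t-A)=N_1+N_2$. If $N_1=1$, then $A\leq k$. By \eqref{weights} this gives $A=k\,v(\fm)$, which Proposition \ref{structure}(4) excludes. So $N_1\geq2$, and $t-A>N_1$ forces $d=1$.

The congruence in \eqref{adj} now gives $a_1^*N_2\equiv1\pmod{N_1}$. Hence $a_1=N_2<N_1$. Since $A=k(N_1+N_2)/2$, we have $A+a_1<(k+1)N_1$. By \eqref{integer}, $A+N_2=kN_1$. It follows that
$$
k(N_1-N_2)=2N_2,\qquad A=(k+1)N_2.
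$$
If $N_2>1$, then \eqref{integer} shows that $N_2$ divides $a_2$, which is impossible. So $N_2=1$ and $k(N_1-1)=2$. Therefore $k=2$ and $A=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
The case $k=1$ is contained in part (1). Assume that $k\geq2$ and $X\not\cong\PP^n$. By Proposition \ref{surface}, we have $n=3$, $A=3$, $t=6$ and $Z\cong\PP^1$.

A divisor of log discrepancy $3$ centered at the closed point of the two-dimensional regular ring $\OS$ is obtained by blowing up $\fm$ and then a closed point of the exceptional curve. This point is $\kappa$-rational, because $E$ is normal and $E\to Z$ has connected fibers. So $v$ is monomial with weights $(1,2)$. Thus $\vol(v)=\frac12$, and $L^2\equiv18Z$ by Proposition \ref{structure}(2).

It remains to compute $L\cdot Z$. For $p=1,2,3$, the divisor $-pE-K_Y\sim_\Q\pi^*L-(p+2)E$ is ample. Kawamata--Viehweg vanishing, in its absolute and relative forms, gives $H^i(X,\fa_p)=0$ for $i>0$. Also $H^0(X,\fa_p)=0$. Hence $\chi(\GG_1)=\chi(\GG_2)=0$. In particular, the line bundle $\GG_1$ on $Z$ has degree $-1$.

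Let $I_Z=\fa_1$ be the ideal of $Z$. Since $v$ has weights $(1,2)$, we have $\fa_3\subset I_Z^2\subset\fa_2$. There are exact sequences of vector bundles on $Z$
$$
0\to\fa_2/I_Z^2\to I_Z/I_Z^2\to\GG_1\to0,\qquad
0\to\GG_1^{\otimes2}\to\GG_2\to\fa_2/I_Z^2\to0 .
$$
The conormal bundle has degree $2-L\cdot Z$, so $\fa_2/I_Z^2$ has degree $3-L\cdot Z$. The second sequence gives $0=\chi(\GG_2)=3-L\cdot Z$. Hence $L^3=54$.

By Theorem \ref{volume}(2), $X$ is a quadric or $\PP^1\times\PP^2$. The latter contains a plane on which $L^2$ has degree $9$, which is not divisible by $18$. So $X$ is the quadric threefold.
\end{proof}

\end{document}
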